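\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}

\begin{document}
\title[Rational homology cells]{Compactification of rational homology cells, smoothings of singularities and the complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a smooth divisor in a compact K\"ahler manifold $M$ of dimension $n\not\equiv3\pmod 4$, and suppose that $M\setminus D$ has the rational homology of a point. We prove that $M$ is projective space and that $D$ is a hyperplane or, for even $n$, a quadric. This removes all integrality assumptions from the theorem of Li and Peternell on Fujita's conjectures. We also prove a local version, for arbitrary smoothings of isolated singularities resolved by one smooth divisor.
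\end{abstract}
\maketitle

\section{Introduction}

Problem 27 in Hirzebruch's list \cite{Hi} asks for the compactifications of $\CC^n$ with second Betti number one. When the boundary is a smooth divisor, the expected answer was $(\PP^n,\PP^{n-1})$; see \cite{BM}. Chi Li and Zhou \cite{LZ} confirmed this in the K\"ahler case.

Fujita \cite{Fu} conjectured that the complex structure of the open part is irrelevant, and that its integral homology already forces this answer. Ping Li and Peternell \cite{LP} proved his conjecture in all dimensions $n\not\equiv3\pmod4$. A Chern number identity leaves two possible values of $c_1(M)$. For $n\equiv1\pmod4$ they exclude the wrong one by showing that $M$ is homotopy equivalent to $\PP^n$ and comparing second Stiefel--Whitney classes.

We study the same problem with rational coefficients. Throughout, $n\geq2$, and (co)homology is rational unless stated otherwise.

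\begin{definition}
A \emph{rational homology cell} is a space with the rational homology of a point.
\end{definition}

Two things change. First, there is a new example: the complement of a smooth quadric $Q^{n-1}\subset\PP^n$ retracts onto $\mathbb{RP}^n$, so it is a rational homology cell for even $n$. Second, the comparison with $\PP^n$ is no longer available. Betti numbers determine neither the homotopy type nor the parity of $c_1$, as odd-dimensional quadrics show. Our main result says that, in the dimensions treated in \cite{LP}, the quadric is the only new example.

\begin{theorem}\label{global}
Let $M$ be a connected compact K\"ahler manifold of dimension $n$, and $D$ a smooth divisor such that $M\setminus D$ is a rational homology cell.
\begin{enumerate}
\item If $n$ is even, then $M\cong\PP^n$ and $D$ is a hyperplane or a quadric.
\item If $n\equiv1\pmod4$ or $n=3$, then $M\cong\PP^n$ and $D$ is a hyperplane.
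\item If $n\equiv3\pmod4$, then either the conclusion of $(2)$ holds, or $D$ generates $\operatorname{Pic}(M)$, $-K_M=\frac{n+1}{2}D$, and $|\OO_D(D)|$ has no smooth member.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) follows from the computation of \cite{LP} once the Chern classes are allowed to be rational, and we claim no novelty for it. The new point is part (2). It rests on a congruence for a Chern number of $D$, which is insensitive to torsion. We are not able to exclude the second alternative in (3). In particular, \emph{Fujita's conjectures for $n\equiv3\pmod4$ are not settled here.}
\end{remark}

The obstruction is local, and no compactification with boundary $D$ is needed. Recall that a \emph{smoothing} of an isolated singularity $(V,0)$ is a flat germ $(\mathcal V,0)\to(\CC,0)$ with central fiber $(V,0)$ and smooth nearby fibers. Smoothings whose Milnor fiber is a rational homology cell have been much studied for surfaces since Wahl \cite{Wa}. The first example is the cone over the rational normal quartic.

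\begin{theorem}\label{local}
Let $(V,0)$ be a normal isolated singularity of dimension $n\not\equiv3\pmod4$. Suppose that it has a resolution, isomorphic over $V\setminus\{0\}$, whose exceptional set is a smooth connected divisor $D$ with ample conormal bundle $L$. If $(V,0)$ has a smoothing whose Milnor fiber is a rational homology cell, then
\[
(D,L)\cong(\PP^{n-1},\OO(1)),\qquad\text{or $n$ is even and }(D,L)\cong(Q^{n-1},\OO(2)).
\]
\end{theorem}

Both cases occur. The first is the blow-up of a smooth point. The second is $\{q=0\}/\{\pm1\}$, smoothed by $\{q=t\}/\{\pm1\}$, where $q$ is a nondegenerate quadratic form on $\CC^{n+1}$. Neither the singularity nor the smoothing is assumed to carry a $\CC^*$-action.

We deduce Theorem \ref{global} from a result with no hypothesis on the complement. For a smooth ample divisor $D\subset M$, let $H_{\rm van}$ be the kernel of the Gysin map $H^{n-1}(D)\to H^{n+1}(M)$, and put $\mu=\dim H_{\rm van}$.

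\begin{theorem}\label{divisors}
Let $M$ be a compact K\"ahler manifold with the Betti numbers of $\PP^n$. Let $D$ be a smooth divisor with $c_1(M)=r[D]$, where $r\in\QQ$ and $r\geq\frac{n+1}2$.
\begin{enumerate}
\item If $n$ is even, then $M\cong\PP^n$ and $D$ is a hyperplane or a quadric.
\item If $n$ is odd and $r>\frac{n+1}2$, then $\mu\leq n(n+1-r)/r<n$.
\item If $n$ is odd and $r=\frac{n+1}2$, then $H_{\rm van}$ consists of Hodge classes. If moreover $n\equiv1\pmod4$, then $\mu$ is odd.
\end{enumerate}
\end{theorem}

The first bound in (2) is attained by a smooth hyperplane section of a quadric.

Section \ref{prelim} collects the known results we use. Section \ref{key} contains an identity and a congruence for Chern numbers. The theorems are proved in Section \ref{proofs}, apart from one statement on dimensions $n\equiv3\pmod4$, which is proved in Section \ref{remaining}.

\section{Preliminaries}\label{prelim}

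\begin{lemma}\label{betti}
Under the assumptions of Theorem \ref{global}, $M$ and $D$ have the Betti numbers of $\PP^n$ and $\PP^{n-1}$.
\end{lemma}

\begin{proof}
Put $U=M\setminus D$. By duality, $H^k(M,D)\cong H_{2n-k}(U)=0$ for $k<2n$. Hence $H^k(M)\cong H^k(D)$ for $k\leq2n-2$. The Gysin sequence
\[
H^{k+1}(U)\longrightarrow H^k(D)\longrightarrow H^{k+2}(M)\longrightarrow H^{k+2}(U)
\]
gives $H^1(M)=0$, and $H^k(D)\cong H^{k+2}(M)$ for $k\geq0$. So $b_k(M)=b_k(D)=b_{k+2}(M)$ for $0\leq k\leq2n-2$, while $b_0(M)=1$ and $b_1(M)=0$.
\end{proof}

If a compact K\"ahler manifold has the Betti numbers of $\PP^n$, its real cohomology is spanned by the powers of a K\"ahler class. It therefore has the Hodge numbers of $\PP^n$, it is projective, and every nonzero effective divisor on it is ample.

The Picard group of a Fano manifold is torsion-free and equals its second integral cohomology group. We use the theorem of Kobayashi and Ochiai \cite{KO} in the following form. Let $X$ be a Fano manifold of dimension $m$ with $-K_X=iH$, where $H$ is an ample divisor. Then $i\leq m+1$. If $i=m+1$, then $(X,H)\cong(\PP^m,\OO(1))$. If $i=m$, then $(X,H)\cong(Q^m,\OO(1))$.

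For a compact complex manifold $X$ of dimension $m\geq1$, write
\[
e_p(X)=(-1)^p\chi(X,\Omega_X^p),\qquad e(X)=c_m[X]=\sum_pe_p(X),\qquad a(X)=c_1c_{m-1}[X].
\]
Serre duality gives $e_p=e_{m-p}$. The formula of Libgober and Wood \cite[Theorem 3]{LW} reads
\[
\sum_p\binom p2e_p(X)=\frac{m(3m-5)}{24}\,e(X)+\frac1{12}\,a(X).
\]
Since $\sum_p p\,e_p(X)=\frac m2e(X)$, it can be put in the symmetric form (compare \cite{Bo})
\begin{equation}\label{LW}
a(X)=\frac12\sum_{p=0}^m\big(3(2p-m)^2-m\big)\,e_p(X).
\end{equation}
In particular,
\begin{equation}\label{standard}
a(X)=\tfrac12m(m+1)^2\quad\text{if $X$ has the Hodge numbers of $\PP^m$.}
\end{equation}

\section{Two key propositions}\label{key}

Let $M$ be a compact K\"ahler manifold with the Betti numbers of $\PP^n$, and $D$ a smooth divisor. Put $x=[D]$ and write $c_1(M)=rx$ with $r\in\QQ$. By the Lefschetz theorems, the Hodge numbers of $D$ are the sums of those of $\PP^{n-1}$ and those of $H_{\rm van}$. Set
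\[
v=\sum_p(2p-n+1)^2\dim H_{\rm van}^{p,\,n-1-p}.
\]
Then $v\geq0$. If $n$ is even, then $v\geq\mu$. If $n$ is odd, then $v=0$ exactly when $H_{\rm van}$ consists of Hodge classes.

For $\mu=0$, the next identity is the quadratic equation found in \cite[\S3]{LP}.

\begin{proposition}\label{identity}
In this situation,
\begin{equation}\label{variance}
(-1)^{n-1}\,r\,\big(3v+(2r-n-1)\mu\big)=n(n+1-r)(2r-n-1).
\end{equation}
\end{proposition}

\begin{proof}
From $c(M)|_D=c(D)(1+x)$ we get $c_1(D)=(r-1)x$ and
\[
x\,c_{n-1}[M]=e(D)+x\,c_{n-2}[D].
\]
Multiplying by $r(r-1)$ gives
\begin{equation}\label{adjunction}
(r-1)\,a(M)=r(r-1)\,e(D)+r\,a(D).
\end{equation}
Put $\varepsilon=(-1)^{n-1}$. By \eqref{LW} and \eqref{standard}, we have $a(M)=\frac12n(n+1)^2$ and
\begin{equation}\label{aD}
e(D)=n+\varepsilon\mu,\qquad
a(D)=\tfrac12(n-1)n^2+\tfrac{\varepsilon}{2}\big(3v-(n-1)\mu\big).
\end{equation}
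Substitute these values in \eqref{adjunction} and multiply by $2$:
\[
n\big[(r-1)(n+1)^2-2r(r-1)-rn(n-1)\big]=\varepsilon r\big(3v+(2r-n-1)\mu\big).
\]
The bracket equals $-2r^2+3(n+1)r-(n+1)^2=(n+1-r)(2r-n-1)$.
\end{proof}

The following congruence replaces the homotopy equivalence used in \cite{LP}. It is a complex analogue of Massey's theorem \cite{Ma} that $w_{m-1}$ vanishes on a closed orientable manifold of even real dimension $m$.

\begin{proposition}\label{parity}
Let $X$ be a projective manifold of even dimension $m\geq2$ whose canonical bundle has a square root. Then $c_1(L)\,c_{m-1}[X]$ is even for every line bundle $L$ on $X$.
\end{proposition}

\begin{proof}
Tensoring $L$ with the square of a line bundle does not change the parity in question. So we may assume that $L$ is very ample. Put $\ell=c_1(L)$ and choose a smooth $Z\in|L|$. It has odd dimension $k=m-1$.

The involution $p\mapsto k-p$ has no fixed point, and $e_p(Z)=e_{k-p}(Z)$. Hence $e(Z)$ is even, and \eqref{LW} becomes
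\[
a(Z)=\sum_{p<k/2}\big(3(2p-k)^2-k\big)\,e_p(Z).
\]
Each coefficient is a difference of two odd integers, so $a(Z)$ is even too.

By assumption $c_1(X)$ is divisible by $2$ in integral cohomology. Therefore $c_1(Z)=(c_1(X)-\ell)|_Z\equiv\ell|_Z\pmod2$. Using $c(X)|_Z=c(Z)(1+\ell)$, we obtain
\[
\ell\,c_{m-1}[X]=e(Z)+\ell\,c_{k-1}[Z]\equiv e(Z)+a(Z)\equiv0\pmod2.\qedhere
\]
\end{proof}

\section{Proof of main results}\label{proofs}

\subsection*{Proof of Theorem \ref{divisors}}
Since $r>0$, the manifold $M$ is Fano. Let $H$ be the ample generator of $\operatorname{Pic}(M)$, and let $D\in|kH|$. Then $-K_M=krH$, so $kr$ is an integer and $kr\leq n+1$. In particular $r\leq n+1$, and the right side of \eqref{variance} is nonnegative.

(1) For even $n$ the left side of \eqref{variance} is nonpositive, so both sides vanish. Thus $r=n+1$ or $r=\frac{n+1}2$. In the first case $k=1$. In the second case $k=2$, because $kr$ is an integer at most $n+1$ and $n+1$ is odd. Either way $kr=n+1$, so $(M,H)\cong(\PP^n,\OO(1))$.

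(2) Since $v\geq0$, \eqref{variance} gives $r(2r-n-1)\mu\leq n(n+1-r)(2r-n-1)$. Divide by $r(2r-n-1)>0$ and note that $n+1-r<r$.

(3) Here \eqref{variance} reads $3rv=0$, which is the first assertion. Put $s=\frac{n-1}2$. By adjunction $-K_D=sD|_D$, and by \eqref{aD} we have $a(D)=s(n^2-\mu)$. Hence
\[
x\,c_{n-2}[D]=n^2-\mu.
\]
If $n\equiv1\pmod4$, then $s$ is even, so Proposition \ref{parity} applies to $D$. Thus $n^2-\mu$ is even, and $\mu$ is odd.\qed

\subsection*{Proof of Theorem \ref{global}}
By Lemma \ref{betti}, we are in the situation of Proposition \ref{identity} with $\mu=v=0$. Hence $r=n+1$ or $r=\frac{n+1}2$. Part (1) now follows from Theorem \ref{divisors}(1).

Let $n$ be odd. If $r=n+1$, then $M\cong\PP^n$ and $D$ is a hyperplane, by Kobayashi--Ochiai. Suppose that $r=\frac{n+1}2$. Since $\mu=0$ is even, Theorem \ref{divisors}(3) forces $n\equiv3\pmod4$.

If $D$ did not generate $\operatorname{Pic}(M)$, then $(M,D)\cong(\PP^n,Q^{n-1})$ by Kobayashi--Ochiai. This is impossible, because $b_{n-1}(Q^{n-1})=2$. Finally, Proposition \ref{pencil} below shows that $|\OO_D(D)|$ has no smooth member and that $n\neq3$.\qed

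\subsection*{Proof of Theorem \ref{local}}
We compare a smoothing with a resolution inside a projective family, as is done for other invariants in \cite{Wa,Lo}.

\emph{Step 1: the divisor.} Let $F$ be the compact Milnor fiber and $\Sigma=\partial F$ the link. By Lefschetz duality, $\Sigma$ is a rational homology sphere. It is homotopy equivalent to the circle bundle of $L$, so the Gysin sequence shows that $D$ has the Betti numbers of $\PP^{n-1}$.

Put $\ell=c_1(L)$ and write $c_1(D)=s\ell$ with $s\in\QQ$. By \eqref{standard}, $s\neq0$ and
\begin{equation}\label{localnumber}
e(D)=n,\qquad \ell\,c_{n-2}[D]=\frac{(n-1)n^2}{2s}.
\end{equation}

\emph{Step 2: globalization.} By Looijenga's theorem \cite[Appendix]{Lo}, every smoothing of an isolated singularity is the germ at a point of a flat projective family over a disk which is smooth away from that point. Let $X_0$ be the central fiber of such a family, and $X_t$ a nearby smooth fiber. Let $\widetilde X\to X_0$ be obtained by gluing in the given resolution. Since $-D$ is relatively ample, $\widetilde X$ is projective. We compute $a(\widetilde X)-a(X_t)$ in two ways.

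\emph{Step 3: Hodge numbers.} For a projective variety $Y$ put
\[
e_p(Y)=\sum_k(-1)^k\dim\operatorname{Gr}^pH^k(Y;\CC),
\]
with graded pieces taken for the Hodge filtration. This agrees with our earlier notation when $Y$ is smooth.

The reduced cohomology of $F$ vanishes, so the specialization map $H^*(X_0)\to H^*(X_t)$ is bijective. It is a morphism of mixed Hodge structures when the target carries the limit structure. The Hodge filtration of the limit structure has the same graded dimensions as that of $X_t$; see \cite[Chapter 11]{PS}. Hence $e_p(X_0)=e_p(X_t)$.

The Mayer--Vietoris sequence of the resolution gives $e_p(\widetilde X)-e_p(X_0)=e_p(D)-e_p(\mathrm{point})$. This difference is $1$ for $1\leq p\leq n-1$, and $0$ otherwise. By \eqref{LW} and \eqref{standard},
\begin{equation}\label{firstway}
a(\widetilde X)-a(X_t)=\tfrac12n(n+1)^2-(3n^2-n)=\tfrac12n(n-1)(n-3).
\end{equation}

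\emph{Step 4: Chern classes.} Let $W$ be the complement in $X_0$ of a small open conical neighborhood of the singular point. Then
\[
X_t\cong W\cup_\Sigma F,\qquad \widetilde X=W\cup_\Sigma T,
\]
where $T$ retracts onto $D$. The family is differentiably trivial along $W$, so the two tangent bundles restrict to isomorphic complex vector bundles on $W$.

Since $H^2(F)=0$, the class $c_1(X_t)$ lifts to a class
\[
\gamma\in H^2(X_t,F)\cong H^2(W,\Sigma)\cong H^2(\widetilde X,T).
\]
Let $\gamma'$ be its image in $H^2(\widetilde X)$. Both $\gamma'c_{n-1}[\widetilde X]$ and $a(X_t)$ equal the value of $\gamma\cup c_{n-1}(W)$ on $[W,\Sigma]$.

The class $c_1(\widetilde X)-\gamma'$ vanishes on $W$. It therefore comes from $H^2(\widetilde X,W)\cong H_{2n-2}(T)$, and so equals $\lambda[D]$ for some $\lambda\in\QQ$. On $D$ the classes $c_1(\widetilde X)$, $\gamma'$ and $[D]$ restrict to $(s-1)\ell$, $0$ and $-\ell$. Thus $\lambda=1-s$. From $c(\widetilde X)|_D=c(D)(1-\ell)$ and \eqref{localnumber} we get
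\begin{equation}\label{secondway}
a(\widetilde X)-a(X_t)=(1-s)\,c_{n-1}(\widetilde X)[D]=(1-s)\Big(n-\frac{(n-1)n^2}{2s}\Big).
\end{equation}

\emph{Step 5: conclusion.} Equating \eqref{firstway} and \eqref{secondway} gives $2s^2-(3n-1)s+n(n-1)=0$, that is,
\[
s=n\qquad\text{or}\qquad s=\tfrac{n-1}2.
\]
So $D$ is Fano. If $s=n$, then $(D,L)\cong(\PP^{n-1},\OO(1))$ by Kobayashi--Ochiai.

Let $s=\frac{n-1}2$. If $n$ is even, then $-2K_D=(n-1)L$ in $\operatorname{Pic}(D)\cong\mathbb Z$ with $n-1$ odd. Hence $L=2H$ and $-K_D=(n-1)H$ for an ample $H$. Therefore $(D,L)\cong(Q^{n-1},\OO(2))$.

If $n\equiv1\pmod4$, then $s$ is even, so $K_D=-sL$ has a square root. But \eqref{localnumber} says that $\ell\,c_{n-2}[D]=n^2$ is odd. This contradicts Proposition \ref{parity}.\qed

\section{The case $\dim M\equiv3\pmod4$}\label{remaining}

For integral homology cells, \cite[Proposition 5.1]{LP} excludes the exceptional case when $D$ moves in a pencil. That proof uses $D^n=1$, which is not available with rational coefficients. We use vanishing cycles instead, as in the classical study of very ample divisors without vanishing cohomology (see \cite{Za} for surfaces).

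\begin{proposition}\label{pencil}
Let $(M,D)$ satisfy the assumptions of Theorem \ref{global}, with $n$ odd and $c_1(M)=\frac{n+1}2[D]$. Then $|\OO_D(D)|$ has no smooth member. In particular $n\neq3$.
\end{proposition}

\begin{proof}
Suppose that $B\in|\OO_D(D)|$ is smooth. Since $H^1(M,\OO_M)=0$, there is a divisor $D'\in|D|$ meeting $D$ transversally along $B$. Every member $D_t\neq D$ of the pencil spanned by $D$ and $D'$ is smooth along $D_t\cap D=B$. Its singular locus is thus a projective subvariety of the affine variety $M\setminus D$, hence finite. Blowing up $B$ gives a map $f\colon\widetilde M\to\PP^1$ with finitely many critical points. Its smooth fibers are diffeomorphic to $D$.

Suppose that $f$ has a critical point. The fibers have even dimension, so the Milnor lattice of this point contains a vanishing cycle $\delta$ with $\delta^2=\pm2$; see \cite[Chapters 1 and 2]{AGV}. The class of $\delta$ in a nearby smooth fiber $D_t$ is therefore nonzero. On the other hand, $\delta$ lies in a small ball of $M$, so it pairs to zero with $[D]^{(n-1)/2}$. By Lemma \ref{betti}, the restriction of this class spans $H^{n-1}(D_t)$. This is a contradiction.

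So $f$ is a submersion, and
\[
e(M)+e(B)=e(\widetilde M)=2e(D).
\]
This gives $e(B)=n-1$. By \eqref{aD}, applied to the pair $(D,B)$, the divisor $B$ has no vanishing cohomology. Proposition \ref{identity} for $(D,B)$ then yields $c_1(D)=n[B]$ or $c_1(D)=\frac n2[B]$. But $c_1(D)=\frac{n-1}2[B]$ by adjunction, a contradiction.

If $n=3$, then $D$ is a del Pezzo surface with $b_2=1$. So $D\cong\PP^2$ and $\OO_D(D)\cong\OO(3)$, whose linear system has smooth members.
\end{proof}

\begin{remark}
Proposition \ref{parity} says nothing when $n\equiv3\pmod4$, because $\frac{n-1}2$ is then odd. The pair $(D,L)=(\PP^2,\OO(3))$ satisfies the numerical conditions on the boundary with $n=3$. So those conditions alone cannot dispose of this congruence class.
\end{remark}

\end{document}
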